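\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
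\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newenvironment{aenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Mukai models by linear extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J45, 14J60}
\keywords{Fano varieties, Mukai varieties, K3 surfaces, projective extensions}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mukai and Bayer--Kuznetsov--Macr\`i on
prime Fano varieties of coindex~$3$ with factorial terminal singularities.
Instead of extending a vector bundle from a K3 section, we extend a linear map,
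in all dimensions at once. The main tool is one inequality for stable sheaves
on the K3 surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mukai's classification~\cite{Muk89,Muk02} describes prime Fano varieties of
coindex~$3$ and genus~$g\ge 6$ by means of the following
{\sf Mukai varieties}~$\rM_g\subset\P^{N_g}$, whose dimension we denote by~$n_g$:
\begin{equation*}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
g & 6 & 7 & 8 & 9 & 10 & 12\\ \hline
\rM_g & \Gr(2,5) & \OGr_+(5,10) & \Gr(2,6) & \LGr(3,6) & \mathrm{G}_2/\mathrm{P}_2 & \rM_{12}\\ \hline
n_g & 6 & 10 & 8 & 6 & 5 & 3\\ \hline
N_g & 9 & 15 & 14 & 13 & 13 & 13\\ \hline
\end{array}
\end{equation*}
The first five are homogeneous spaces in their minimal embeddings,
$\rM_{10}$ being the adjoint variety of~$\mathrm{G}_2$.
The symbol~$\rM_{12}$ stands for any member of a family: it is the scheme of
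subspaces in~$\Gr(3,7)$ that are isotropic for a net of $2$-forms, all of whose
nonzero members have rank~$6$.

We write~$\Cone_{\P^k}(Y)$ for the cone with vertex~$\P^k$ and base~$Y$; for~$k=-1$
this is~$Y$ itself. The purpose of this paper is to give a short proof of the
classification in the form established by Bayer, Kuznetsov and
Macr\`i~\cite[Theorem~1.1]{BKM2}.

\begin{theorem}\label{thm:main}
Let~$\kk$ be an algebraically closed field of characteristic~$0$ and
let~$g\in\{6,7,8,9,10,12\}$. Consider a factorial terminal Fano variety~$X$
over~$\kk$ of dimension~$n\ge3$ with
\begin{equation*}
\Pic(X)=\ZZ\cdot H,\qquad -K_X=(n-2)H,\qquad H^n=2g-2.
\end{equation*}
\begin{aenumerate}
\item
For~$g\ge7$ we have~$X=\Cone_{\P^{n-n_0-1}}(X_0)$,
where~$X_0=\rM_g\cap\P^{n_0+g-2}$ is a dimensionally transverse linear section
of dimension~$n_0$, $3\le n_0\le n_g$, and~$X_0$ is a factorial terminal Fano
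variety. The inequality~$n>n_0$ forces~$n_0\ge4$. The variety~$X$ is a local
complete intersection exactly when~$n=n_0$, and then~$n\le n_g$.
\item
For~$g=6$ we have a dimensionally transverse
intersection~$X=\Cone_{\P^{n-n_0}}(Y_0)\cap Q$, where~$Q$ is a quadric
and~$Y_0=\Gr(2,5)\cap\P^{n_0+3}$ is a smooth quintic del Pezzo variety of
dimension~$n_0$, $3\le n_0\le6$. If~$Q$ contains the \textup(nonempty\textup)
vertex then~$n_0\ge4$, and if it does so with multiplicity~$2$ then~$n_0\ge5$.
The variety~$X$ is a local complete intersection exactly when~$Q$ is disjoint
from the vertex, and then~$X=\Cone_{\P^0}(\Gr(2,5))\cap\P^{n+4}\cap Q$
and~$n\le6$.
\item
These descriptions are canonical: $X$ determines them up to automorphisms
of~$\rM_g$.
\end{aenumerate}
\end{theorem}

\subsection{Outline of the proof}

A smooth polarized K3 surface~$(S,H)$ is {\sf prime} of genus~$g$
if~$\Pic(S)=\ZZ\cdot H$ and~$H^2=2g-2$. Put
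\begin{equation*}
W_S\coloneqq\rH^0(S,\cO_S(H))^\vee,
\qquad
R_S\coloneqq\bigoplus_{k\ge0}\rH^0(S,\cO_S(kH)).
\end{equation*}
For~$g\ge3$ the surface~$S$ is embedded in~$\P(W_S)=\P^g$ with homogeneous
coordinate ring~$R_S$, see~\cite[Theorems~3.1, 5.2 and~6.1]{SD}.

\begin{definition}
An {\sf extension} of~$S$ is a nondegenerate integral projective
variety~$X\subset\P(W_X)$ together with a graded isomorphism~$R_X/J\cong R_S$,
where~$R_X$ is the homogeneous coordinate ring of~$X$ and the ideal~$J$ is
generated by a regular sequence of forms of positive degrees.
It is {\sf linear} if these forms are linear.
\end{definition}

In particular, $W_S\subset W_X$. We say that a linear map~$W_X\to W$
{\sf takes~$X$ to}~$Z\subset\P(W)$ if it maps the affine cone of~$X$ into the
affine cone of~$Z$. Most of the paper is devoted to the following universal
property.

\begin{theorem}\label{thm:k3}
For each prime $K3$ surface~$S$ of genus~$g\in\{6,7,8,9,10,12\}$ there are a
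Mukai variety~$\rM_g\subset\P(W)=\P^{N_g}$ and an injective linear
map~$\iota\colon W_S\to W$ taking~$S$ to~$\rM_g$, with the following properties.
\begin{aenumerate}
\item\label{it:transverse}
If~$\iota(W_S)\subset W_0\subset W$, then the linear
section~$\rM_g\cap\P(W_0)$ is dimensionally transverse. It is smooth for~$g=6$,
and it is a local complete intersection of degree~$2g-2$ for~$g\ge7$.
\item\label{it:universal}
For every extension~$X$ of~$S$, exactly one linear map~$p\colon W_X\to W$
extends~$\iota$ and takes~$X$ to~$\rM_g$.
\end{aenumerate}
\end{theorem}

The Fano variety of Theorem~\ref{thm:main} is a linear extension of a prime K3
surface. By~\ref{it:universal} it lies in the cone over~$\rM_g\cap\P(\Ima p)$
with vertex~$\P(\Ker p)$, and by~\ref{it:transverse} it only remains to compare
degrees. Uniqueness follows by applying~\ref{it:universal} to the
extension~$\rM_g$ itself.

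To prove Theorem~\ref{thm:k3} we embed~$S$ in a Grassmannian by a Lazarsfeld
bundle. For~$g\ne7$ we then use one numerical criterion for the vanishing
of~$\Ext^1$ between stable bundles (Proposition~\ref{prop:vanishing}) three
times. The first use produces the forms that define~$\rM_g$. The second removes
the obstruction to extending~$\iota$, without using any equations of~$S$.
The third shows that for~$g\ge8$ the span of~$S$ meets the Grassmannian only
along~$S$. For~$g=7$ the first use gives a section of a bundle on~$S$ that does
not come from the Grassmannian, and~$\iota$ is given by an explicit formula in
this section.

\subsection{History}

The varieties~$\rM_g$ and the use of bundles on K3 sections are due to
Mukai~\cite{Muk88,Muk89,Muk02}, after work of Gushel in genus~$6$ and~$8$.
The first complete proof of Theorem~\ref{thm:main} consists of the two
papers~\cite{BKM1,BKM2}. The former extends the Mukai bundle from~$S$ to a
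threefold by finding a special divisor class in a pencil of K3 surfaces.
The latter identifies~$S$ with a linear section of~$\rM_g$, using tangent space
estimates, a connectedness theorem and the exclusion of an excess threefold,
and reaches higher dimensions through a relative moduli space of bundles.
It also constructs an orthogonal structure from a rank~$5$ bundle in genus~$7$
and studies conics in genus~$12$. None of these steps occurs below, and we use
no result of~\cite{BKM1,BKM2}.

Tanaka~\cite{Tan} and Kanemitsu--Tanaka~\cite{KT} have treated smooth threefolds
in positive characteristic. They obtain the bundle by specializing the
construction of~\cite{BKM1}, and in genus~$7$ they use Mukai's theorem on
curves~\cite{Muk95}. Degeneration methods, which describe general members of the
families, are developed in~\cite{CLM93,CLM98} and more recently in~\cite{Mkh}.

Several ingredients of our proof are borrowed. Extending from~$S$ order by order
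was already Mukai's plan; according to~\cite[Section~1.2]{BKM2}, a version that
presupposes the model of~$S$ is sketched after~\cite[Theorem~6.5]{Muk02}.
That extensions are governed by the $(-1)$- and $(-2)$-twists of a normal bundle
is classical~\cite{Pin,Lvo,CDS}, and Proposition~\ref{prop:lifting} is the
analogue for maps. The closest statement to
Theorem~\ref{thm:k3}\ref{it:universal} that we know
is~\cite[Proposition~4.9]{CD}: for~$7\le g\le10$, the variety~$\rM_g$ is the
universal extension of its smooth curve sections.
Proposition~\ref{prop:vanishing} develops the argument
of~\cite[Lemma~4.4]{BKM2}; convexity estimates of a similar kind appear
in~\cite{Fey}. The use of decomposable forms in Lemmas~\ref{lem:gg},
\ref{lem:det} and~\ref{lem:sigma} follows~\cite{Muk10},
\cite[Lemma~3.6, Propositions~4.5 and~5.3]{BKM2} and~\cite{KT}.
The reduction to a K3 surface and the computations of degrees and discrepancies
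in Section~\ref{sec:fano} are close to those in~\cite[Section~6]{BKM2}.

\subsection{Conventions}\label{ss:conventions}

We work over~$\CC$, which is no restriction. Indeed, the hypotheses of
Theorem~\ref{thm:main} are invariant under extensions of algebraically closed
fields; for~$\Cl(X)=\ZZ\cdot H$ this holds because a resolution of~$X$
has~$\rH^1(\cO)=0$. The existence of a description of~$X$, and the equivalence
of two given ones, amount to the nonemptiness of constructible sets, so they are
invariant too.

We use the following classical facts about homogeneous spaces,
see~\cite{Muk88,Muk89,Ram}. For~$g\le10$ the variety~$\rM_g$ is arithmetically
Cohen--Macaulay. For~$7\le g\le10$ it has codimension~$g-2$, degree~$2g-2$ and
canonical bundle~$\cO(2-n_g)$. Finally, $\rM_{10}\subset\Gr(5,7)$ is the scheme
of subspaces isotropic for a $4$-form from the open $\GL_7$-orbit.

\section{Preliminaries}

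In this section~$(S,H)$ is a prime K3 surface of genus~$g\ge3$.

\subsection{Stable bundles}

For a torsion-free sheaf~$\cF$ of rank~$\rho$ with~$c_1(\cF)=dH$
and~$\chi(\cF)=\rho+a$ we write~$v(\cF)=(\rho,d,a)$ and~$\mu(\cF)=d/\rho$.
Thus~$v(\cO_S)=(1,0,1)$, and for a bundle
\begin{equation*}
v(\cF^\vee)=(\rho,-d,a),\qquad
v(\cF(H))=\big(\rho,\ d+\rho,\ a+(g-1)(2d+\rho)\big).
\end{equation*}
Stability means slope stability. Every torsion-free sheaf has a filtration whose
quotients, which we call its {\sf factors}, are stable torsion-free sheaves of
non-increasing slopes. A nonzero map~$\cA\to\cB$ of stable sheaves
forces~$\mu(\cA)\le\mu(\cB)$, and it is an isomorphism if the slopes agree
and~$\cA$ is locally free. A stable sheaf~$\cF$ is simple, so Riemann--Roch and
Serre duality give~$2\rho a-(2g-2)d^2=\chi(\cF,\cF)\le2$. In particular,
\begin{equation}\label{eq:mukai}
\rho a\le gd^2\qquad\text{if~$\cF$ is stable and~$d\ne0$.}
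\end{equation}

\begin{lemma}\label{lem:gg}
Let~$\cF$ be a globally generated bundle of rank~$\rho$ with~$c_1(\cF)=H$
and~$\rH^0(\cF^\vee)=0$. Then~$\cF$ is stable, and the wedge product of
any~$\rho$ linearly independent sections of~$\cF$ is nonzero.
\end{lemma}

\begin{proof}
A globally generated torsion-free sheaf~$\cG$ of rank~$k$ with~$\mu(\cG)\le0$ is
trivial. Indeed, $k$ general sections give an
injection~$\cO_S^{\oplus k}\to\cG\subset\cG^{\vee\vee}$ whose determinant has no
zeros. Since~$\cF$ has no trivial quotients, its torsion-free quotients of
rank~$0<k<\rho$ have slope at least~$1/k$. So~$\cF$ is stable.
If~$\rho$ independent sections generated a subsheaf of rank~$k<\rho$, this
subsheaf would be nontrivial, hence of slope at least~$1/k$, contrary to
stability.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let~$m\ge3$ be an integer and let~$\cA,\cB$ be stable bundles
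with~$1/m\le\mu(\cA)<\mu(\cB)\le1$. Put
\begin{equation*}
(\rho,d,a)\coloneqq v(\cA)+v(\cB),\qquad
e\coloneqq md-\rho,\qquad
\Delta\coloneqq 2ma-g(2d+e).
\end{equation*}
If~$e\le2m-3$, and if~$\rho-2d$ and~$\Delta$ are nonnegative and not both zero,
then~$\Ext^1(\cB,\cA)=0$.
\end{proposition}

\begin{proof}
Suppose that~$0\to\cA\to\cF\to\cB\to0$ does not split. The first factor of~$\cF$
is a saturated subsheaf, hence locally free. If its slope were at
least~$\mu(\cB)$, it would map isomorphically onto~$\cB$. Similarly, if the last
factor had slope at most~$\mu(\cA)$, then~$\cA$ would map isomorphically onto it.
Either way the sequence would split. So all factors have slopes strictly
between~$1/m$ and~$1$. Let~$(\rho_i,d_i,a_i)$ be their vectors. Then~$d_i\ge1$,
the integers~$e_i\coloneqq md_i-\rho_i$ are positive, and~$\sum e_i=e$.

A factor of slope greater than~$1/2$ would have~$d_i\ge2$
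and~$\rho_i\le2d_i-1$, hence~$e_i\ge(m-2)d_i+1\ge2m-3\ge e$. It would then be
the only factor, which contradicts~$\rho\ge2d$. Thus~$\rho_i\ge2d_i$ for all~$i$.
Now~\eqref{eq:mukai} and the identity~$md_i=e_i+\rho_i$ give
\begin{equation*}
2ma_i-g(2d_i+e_i)\ \le\
\frac{g}{\rho_i}\Big(2d_i(e_i+\rho_i)-\rho_i(2d_i+e_i)\Big)
\ =\ -\frac{ge_i}{\rho_i}(\rho_i-2d_i)\ \le\ 0.
\end{equation*}
The left sides add up to~$\Delta\ge0$. Hence~$\Delta=0$ and~$\rho=2d$, which was
excluded.
\end{proof}

\subsection{Extending linear maps}

Let~$X$ be an extension of~$S$, defined by a regular sequence~$t_1,\dots,t_c$.
Then~$J^k/J^{k+1}$ is a free $R_S$-module on the monomials of length~$k$ in
the~$t_i$. So it is a direct sum of modules~$R_S(-d)$ with~$d\ge k$.

\begin{proposition}\label{prop:lifting}
Let~$Z\subset\P(W)$ be a smooth projective variety, let~$\iota\colon W_S\to W$
be an injective linear map taking~$S$ to~$Z$, and let~$\cN$ be the restriction
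of~$\cN_{Z/\P(W)}$ to~$S$. Assume that
\begin{equation}\label{eq:normal}
W\to\rH^0(S,\cN(-H))\ \text{is bijective}
\qquad\text{and}\qquad
\rH^0(S,\cN(-2H))=0,
\end{equation}
where the map comes from the Euler sequence. Then for every extension~$X$ of~$S$,
exactly one linear map~$p\colon W_X\to W$ extends~$\iota$ and takes~$X$ to~$Z$.
\end{proposition}

\begin{proof}
Let~$I\subset\Sym(W^\vee)$ be the ideal of~$Z$. A graded homomorphism of
$\Sym(W^\vee)$-modules~$I\to R_S(-d)$ induces a map~$\cN^\vee\to\cO_S(-dH)$ and
is determined by it. By~\eqref{eq:normal}, such a homomorphism is zero
if~$d\ge2$, and equals~$F\mapsto(\partial_wF)|_S$ for a unique~$w\in W$ if~$d=1$.

Choose any linear map~$p$ extending~$\iota$ and
let~$p^*\colon\Sym(W^\vee)\to R_X$ be the induced homomorphism, so
that~$p^*(I)\subset J$. Applying the previous paragraph to the components
of~$p^*\colon I\to J/J^2$, we find unique vectors~$w_i\in W$ such that
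\begin{equation*}
p^*F\equiv\sum_{\deg t_i=1}t_i\cdot(\partial_{w_i}F)|_S\pmod{J^2}
\qquad\text{for all~$F\in I$.}
\end{equation*}
The linear maps extending~$\iota$ are the maps~$p+\sum_{\deg t_i=1}t_i\otimes u_i$
with~$u_i\in W$. By Taylor's formula, such a change of~$p$ replaces~$w_i$
by~$w_i+u_i$. So exactly one choice of~$p$ satisfies~$p^*(I)\subset J^2$.
If~$p^*(I)\subset J^k$ with~$k\ge2$, then all components of~$I\to J^k/J^{k+1}$
vanish. Hence for this choice~$p^*(I)\subset\bigcap_kJ^k=0$.
\end{proof}

\begin{lemma}\label{lem:formal}
Let~$\cF$ be a vector bundle on an open neighbourhood of~$S$ in an
extension~$X$. If~$\rH^0(S,\cF|_S(-H))=0$, then every section of~$\cF$ that
vanishes on~$S$ is zero.
\end{lemma}

\begin{proof}
Let~$\cJ$ be the ideal sheaf of~$S$. The sheaves~$\cF\otimes\cJ^k/\cJ^{k+1}$ have
no sections for~$k\ge1$. So our section lies in~$\cJ^k\cF$ for all~$k$, and it
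vanishes by Krull's theorem because~$X$ is integral.
\end{proof}

\section{Grassmannian embeddings of prime K3 surfaces}

From now on~$S$ is a prime K3 surface of genus~$g\in\{6,7,8,9,10,12\}$.
We define~$r$ and~$s$ by the following table; its last two rows will be needed
shortly.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
g & 6 & 7 & 8 & 9 & 10 & 12\\ \hline
(r,s) & (3,2) & (3,2) & (4,2) & (3,3) & (5,2) & (3,4)\\ \hline
\binom{r+s}{r-1} & 10 & 10 & 20 & 15 & 35 & 21\\ \hline
r+s+(r-2)(g-1) & 10 & 11 & 20 & 14 & 34 & 18\\ \hline
\end{array}
\end{equation}
Note that~$r\ge3$, and that~$g=rs$ unless~$g=7$.

\subsection{Construction of the embedding}

We recall Lazarsfeld's construction. Let~$C\in|H|$ be a smooth curve.
As~$rs\le g$, there is a line bundle~$\xi$ on~$C$ with~$h^0(\xi)\ge r$
and~$h^1(\xi)\ge s$, by~\cite[Theorem~V.1.1]{ACGH}. As~$S$ is prime, all line
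bundles on~$C$ satisfy~$h^0\cdot h^1\le g$, by~\cite[Corollary~1.4]{Laz}.
Both~$(r+1)s$ and~$r(s+1)$ exceed~$g$. Therefore~$h^0(\xi)=r$, $h^1(\xi)=s$, and
neither~$\xi$ nor~$\omega_C\otimes\xi^{-1}$ has base points. Put
\begin{equation*}
\cU\coloneqq\Ker\big(\rH^0(\xi)\otimes\cO_S\to\xi\big),\qquad
\cE\coloneqq\cU^\vee,\qquad
V\coloneqq\rH^0(\cE)^\vee.
\end{equation*}
Then~$\cU$ is a bundle with~$h^0(\cU)=h^1(\cU)=0$ and~$\dim V=h^2(\cU)=r+s$.
The dual sequence
$0\to\rH^0(\xi)^\vee\otimes\cO_S\to\cE\to\omega_C\otimes\xi^{-1}\to0$
shows that~$\cE$ is globally generated. We obtain an exact sequence of bundles
\begin{equation*}
0\to\cU\to V\otimes\cO_S\to\cQ\to0
\end{equation*}
with~$\rH^0(\cQ)=V$ and~$\rH^0(\cQ^\vee)=0$, hence a morphism~$S\to\Gr(r,V)$.
By Lemma~\ref{lem:gg} the bundles~$\cE$ and~$\cQ$ are stable. Their vectors are
\begin{equation*}
v(\cE)=(r,1,s),\qquad v(\cQ)=(s,1,r).
\end{equation*}
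We use the letters~$\cU,\cE,\cQ$ for the tautological bundles of~$\Gr(r,V)$ as
well. Consider the maps
\begin{equation*}
\lambda_k\colon\wedge^kV^\vee\to\rH^0(S,\wedge^k\cE),
\end{equation*}
and note that~$\wedge^r\cE\cong\cO_S(H)$ and~$\wedge^{r-1}\cE\cong\cU(H)$.

\begin{lemma}\label{lem:det}
The map~$\lambda_r$ is surjective and its kernel contains no nonzero
decomposable form. Thus~$W_S\subset\wedge^rV$ and~$S\subset\Gr(r,V)\cap\P(W_S)$.

If~$g\in\{6,7\}$ and~$W_S\subset W_0\subset\wedge^3V$,
then~$\Gr(3,V)\cap\P(W_0)$ is a smooth transverse linear section, and~$\cO(1)$
generates its Picard group.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gg}, the space~$\P(\Ker\lambda_r)$ is disjoint from the
$rs$-dimensional variety~$\Gr(r,V^\vee)$. So~$\lambda_r$ has rank at
least~$rs+1$, which proves surjectivity for~$g\ne7$.

Let~$g\in\{6,7\}$. The hyperplanes tangent to~$\Gr(3,5)$ are given by
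decomposable forms. Hence any subspace of~$\Ker\lambda_3$ cuts out a smooth
transverse section~$Y$ of degree~$5$. It has dimension at least~$3$,
so~$\cO(1)$ generates~$\Pic(Y)$ by the Lefschetz theorem. If~$g=7$
and~$\lambda_3$ were not surjective, $S$ would map finitely to such a
threefold~$Y$. The pushforward of~$[S]$ would be a divisor of degree~$12$,
but~$5$ does not divide~$12$.
\end{proof}

\subsection{Three applications of the vanishing criterion}

\begin{proposition}\label{prop:three}
\leavevmode
\begin{aenumerate}
\item\label{it:forms}
We have~$h^0(S,\wedge^{r-1}\cE)=r+s+(r-2)(g-1)$. So the last two rows
of~\eqref{eq:table} list the dimensions of the source and the target
of~$\lambda_{r-1}$.
\item\label{it:tangent}
If~$g\ne7$, then~$\rH^i(S,\cE\otimes\cQ(-H))=0$ for~$i=0,1$.
\item\label{it:mult}
If~$g\ge8$ and~$L\subset V^\vee$ is an $s$-dimensional space of sections of~$\cE$
with no common zero on~$S$, then the wedge
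product~$L\otimes\rH^0(S,\wedge^{r-1}\cE)\to\rH^0(S,\cO_S(H))$ is surjective.
\end{aenumerate}
\end{proposition}

\begin{proof}
In the situation of~\ref{it:mult} we have an exact sequence of bundles
\begin{equation}\label{eq:g}
0\to\cO_S\to L^\vee\otimes\cE\to\cG\to0,
\qquad v(\cG)=(g-1,s,s^2-1).
\end{equation}
We first check that~$\cG$ is stable. Its last factor is a quotient
of~$L^\vee\otimes\cE$, so it has slope at least~$1/r$, and in case of equality it
is isomorphic to~$\cE$. But a nonzero map~$L^\vee\otimes\cE\to\cE$ is given by a
nonzero element~$f\in L$, and its restriction to~$\cO_S$ is the section~$f$, so it
does not factor through~$\cG$. Thus every factor satisfies~$rd_i-\rho_i\ge1$.
These numbers add up to~$rs-(g-1)=1$, so there is only one factor.

Proposition~\ref{prop:vanishing} now gives~$\Ext^1(\cB,\cA)=0$ in each row of the
following table.
\begin{equation*}
\footnotesize
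\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|l|c|c|c|c|c|c|c|}
\hline
 & \cA & \cB & m & (\rho,d,a) & e & \rho-2d & \Delta\\ \hline
\text{(a)} & \cE & \cO_S(H) & r & (r+1,\,2,\,g+s) & r-1 & r-3 & 2rs+g(r-3)\\ \hline
\text{(b)},\ s=2 & \cE & \cQ & r & (r+2,\,2,\,r+2) & r-2 & r-2 & 0\\ \hline
\text{(b)},\ s\ge r=3 & \cQ & \cU(H) & s & (s+3,\,3,\,4s+2) & 2s-3 & s-3 & s(2s-5)\\ \hline
\text{(c)} & \cG & \cO_S(H) & r & (g,\,s+1,\,s^2+g-1) & r & g-2s-2 & r(g-2s-2)\\ \hline
\end{array}
\end{equation*}

By Serre duality the first row says that~$\rH^1(\cU(H))=0$.
Also~$\rH^2(\cU(H))=\rH^0(\cE(-H))^\vee=0$ by stability.
So~$h^0(\cU(H))=\chi(\cU(H))$, which is~\ref{it:forms}.

In the two middle rows~$\cB^\vee\otimes\cA\cong\cE\otimes\cQ(-H)$, where
for~$s=2$ we use~$\cQ^\vee\cong\cQ(-H)$. There are no nonzero maps~$\cB\to\cA$
because~$\mu(\cA)<\mu(\cB)$. This proves~\ref{it:tangent}.

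In the last row~$g-2s-2>0$ because~$g\ge8$, and we get~$\rH^1(\cG^\vee(H))=0$.
Now~\ref{it:mult} follows from the twisted
dual~$0\to\cG^\vee(H)\to L\otimes\wedge^{r-1}\cE\to\cO_S(H)\to0$ of~\eqref{eq:g}.
\end{proof}

\begin{corollary}\label{cor:grassmannian}
For~$g\ne7$, the embedding~$S\subset\Gr(r,V)\subset\P(\wedge^rV)$
satisfies~\eqref{eq:normal}.
\end{corollary}

\begin{proof}
Let~$\cT$ be the restriction to~$S$ of the bundle of affine tangent spaces of the
Grassmannian. There are exact sequences
\begin{equation*}
0\to\cT\to\wedge^rV\otimes\cO_S\to\cN(-H)\to0,
\qquad
0\to\cO_S(-H)\to\cT\to\cE\otimes\cQ(-H)\to0.
\end{equation*}
Proposition~\ref{prop:three}\ref{it:tangent} gives~$\rH^0(\cT)=\rH^1(\cT)=0$, so
the map~$\wedge^rV\to\rH^0(\cN(-H))$ is bijective.

Under the identification~$\wedge^rV\cong\wedge^sV^\vee$ we
have~$\cT=(\wedge^{s-1}\cQ^\vee)\wedge V^\vee$, and this is the kernel of the
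natural map~$\wedge^sV^\vee\otimes\cO_S\to\wedge^{s-2}V^\vee\otimes\wedge^2\cE$.
Hence~$\cN(-2H)$ embeds in a sum of copies
of~$\wedge^2\cE(-H)\cong\wedge^{r-2}\cU\subset\cU\otimes\wedge^{r-3}V$.
It has no sections because~$\cU$ has none.
\end{proof}

\section{K3 surfaces of genus other than 7}

\subsection{The Mukai subvariety}

For~$g\ge8$ put~$\Sigma\coloneqq\Ker\lambda_{r-1}\subset\wedge^{r-1}V^\vee$.
We regard~$\Sigma$ as a space of sections of~$\wedge^{r-1}\cE$ on~$\Gr(r,V)$ and
denote its zero scheme by~$M$. By definition, $S\subset M$.

We need Schouten's classification of trivectors in seven variables,
see~\cite[\S35]{Gur} or~\cite{CH}. Write~$ijk$ for~$e_i\wedge e_j\wedge e_k$.
The group~$\GL_7$ has an open orbit in~$\wedge^3\CC^7$, whose complement is a
hypersurface~\cite{SK}. The other nonzero orbits are those of~$123$ and of
\begin{gather*}
123+145,\qquad 124+135+236,\qquad 123+456,\qquad 123+145+167,\\
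125+136+147+234,\qquad 127+134+256,\qquad 125+137+247+346.
\end{gather*}
The index~$5$ occurs exactly once in each displayed trivector. Therefore every
nonzero trivector outside the open orbit has a nonzero decomposable contraction
with some linear form. This applies in particular to all nonzero trivectors in
six variables.

\begin{lemma}\label{lem:sigma}
For~$g\ge8$ the map~$\lambda_{r-1}$ is surjective, and~$M$ is a Mukai
variety~$\rM_g$.
\end{lemma}

\begin{proof}
We define a closed cone~$D\subset\wedge^{r-1}V^\vee$ as follows.
For~$g\in\{9,12\}$ it consists of the $2$-forms of rank at most~$4$.
For~$g\in\{8,10\}$ we have~$\wedge^{r-1}V^\vee\cong\wedge^3V$; we let~$D$ be the
whole space if~$g=8$ and the complement of the open orbit if~$g=10$.
The codimension of~$D$ is~$c=0,1,1,3$ for~$g=8,9,10,12$, respectively.

For each nonzero~$\sigma\in D$ there is~$f\in V^\vee$ such that~$f\wedge\sigma$
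is nonzero and decomposable. For~$\sigma=f_1\wedge f_2$
or~$\sigma=f_1\wedge f_2+f_3\wedge f_4$, written in a basis of~$V^\vee$,
take~$f=f_3$. For~$g\in\{8,10\}$ this is the observation above, since the wedge
product with~$f$ corresponds to contraction on~$\wedge^3V$.

But~$V^\vee\wedge\Sigma\subset\Ker\lambda_r$, so~$\Sigma\cap D=0$ by
Lemma~\ref{lem:det}. Hence~$\dim\Sigma\le c$.
By Proposition~\ref{prop:three}\ref{it:forms}, the dimension of the source
of~$\lambda_{r-1}$ exceeds that of its target by exactly~$c$.
So~$\lambda_{r-1}$ is surjective and~$\dim\Sigma=c$. Together
with~$\Sigma\cap D=0$, this identifies~$M$ with~$\rM_g$.
\end{proof}

\subsection{The linear section}

\begin{proposition}\label{prop:section}
For~$g\ge8$ we have~$\Gr(r,V)\cap\P(W_S)=S$ as sets.
\end{proposition}

\begin{proof}
Let~$A\subset V$ be an $r$-dimensional subspace with~$[A]\notin S$, and
let~$L\coloneqq A^\perp\subset V^\vee$. The only common zero of~$L$ on the
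Grassmannian is~$[A]$, so Proposition~\ref{prop:three}\ref{it:mult} applies.
As~$\lambda_{r-1}$ is surjective, we obtain
\begin{equation*}
\lambda_r\big(L\wedge(\wedge^{r-1}V^\vee)\big)=W_S^\vee.
\end{equation*}
All forms in~$L\wedge(\wedge^{r-1}V^\vee)$ vanish on the line~$\wedge^rA$.
Hence this line is not contained in~$W_S$.
\end{proof}

The proposition also gives all that we need to know about~$\rM_{12}$.

\begin{lemma}\label{lem:twelve}
For~$g=12$ the scheme~$M$ is a local complete intersection of pure dimension~$3$
and degree~$22$ with~$\omega_M\cong\cO(-1)$, and it lies in a linear
subspace~$\P(W)=\P^{13}$.
\end{lemma}

\begin{proof}
We claim that the map~$V^\vee\otimes\Sigma\to\wedge^3V^\vee$ is injective.
Otherwise there is a relation~$\sum_{i=1}^kf_i\wedge\sigma_i=0$
with~$1\le k\le3$, independent~$f_i\in V^\vee$ and
independent~$\sigma_i\in\Sigma$. It
implies~$f_1\wedge\dots\wedge f_k\wedge\sigma_i=0$, so the common kernel~$V'$ of
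the~$f_j$ is isotropic for each~$\sigma_i$. Since~$\sigma_i$ has rank~$6$, we
get~$\dim V'\le4$, that is, $k=3$. Each~$\sigma\in\Sigma$ now induces a
map~$V'\to(V/V')^\vee$, given by a $3\times4$ matrix. Matrices of rank at
most~$2$ have codimension~$2$, so some nonzero~$\sigma\in\Sigma$ has a kernel of
dimension at least~$2$. This contradiction proves the claim.

Thus~$W\coloneqq(V^\vee\wedge\Sigma)^\perp\subset\wedge^3V$ has
dimension~$35-21=14$, and~$M\subset\P(W)$. The subspace~$W_S\subset W$ is a
hyperplane, so~$\dim M\le3$ by Proposition~\ref{prop:section}. Hence~$M$ is the
zero scheme of a regular section of the rank~$9$
bundle~$(\wedge^2\cE)^{\oplus3}$, and~$\omega_M\cong\cO(-1)$ by adjunction.
Denote Schubert classes by~$\tau$. Then~$c_3(\wedge^2\cE)=\tau_{21}$ and
\begin{align*}
\tau_{21}^2&=\tau_{42}+\tau_{411}+\tau_{33}+2\tau_{321}+\tau_{222},\\
\tau_{21}\tau_1^3&=3\tau_{42}+2\tau_{33}+3\tau_{411}+6\tau_{321}+2\tau_{222}.
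\end{align*}
Classes in corresponding positions are Poincar\'e dual,
so~$\deg M=3+2+3+12+2=22$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:k3}} for~$g\ne7$]
For~$g=6$ take~$\rM_6=\Gr(3,V)$ and apply Lemma~\ref{lem:det},
Corollary~\ref{cor:grassmannian} and Proposition~\ref{prop:lifting}.

For~$g\ge8$ take~$\rM_g=M$, with its ambient
space~$\P(W)=\P^{n_g+g-2}\subset\P(\wedge^rV)$, and let~$\iota$ be the
inclusion. The intersection~$M\cap\P(W_S)$ has the expected dimension~$2$ by
Proposition~\ref{prop:section}. A hyperplane lowers the dimension by at most one,
so all larger linear sections have the expected dimension too.
This proves~\ref{it:transverse}.

Let~$X$ be an extension of~$S$. By Corollary~\ref{cor:grassmannian} and
Proposition~\ref{prop:lifting}, a unique linear map~$p\colon W_X\to\wedge^rV$
extends~$\iota$ and takes~$X$ to~$\Gr(r,V)$. It defines a morphism on the
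neighbourhood~$X\setminus\P(\Ker p)$ of~$S$. Each~$\sigma\in\Sigma$ gives a
section of the pullback of~$\wedge^{r-1}\cE\cong\cU(1)$ that vanishes on~$S$.
Since~$\rH^0(S,\cU)=0$, this section is zero by Lemma~\ref{lem:formal}.
So~$p$ takes~$X$ to~$M$, and~$p(W_X)\subset W$ because~$X$ spans~$\P(W_X)$.
\end{proof}

\section{K3 surfaces of genus 7}

Now~$g=7$ and~$\dim V=5$. Fix a volume form, so
that~$\wedge^3V=\wedge^2V^\vee$ and~$\wedge^4V^\vee=V$. A point of~$\Gr(3,V)$ is
then represented by a $2$-form~$x$ of rank~$2$, and the fibre of~$\cU$ at this
point is~$\Ker x$. We use the standard equations of the spinor variety
(see~\cite{Muk95}): in the
space~$W\coloneqq\CC\oplus\wedge^2V^\vee\oplus V$ with coordinates~$(z,x,y)$, the
ideal of~$\rM_7$ is generated by the ten components of
\begin{equation}\label{eq:spinor}
zy-\tfrac12x\wedge x\in V
\qquad\text{and}\qquad
x(y,-)\in V^\vee.
\end{equation}

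\subsection{The extra section}

Sections of~$\wedge^2\cE\cong\cU(H)\subset V\otimes\cO_S(H)$ are the linear
maps~$W_S\to V$ that send each point~$x$ of the affine cone of~$S$
into~$\Ker x$. In these terms~$\lambda_2(b)$ is the map~$x\mapsto x\wedge b$.
For a nonzero~$b\in\wedge^2V^\vee$, the same formula defines a
map~$\wedge^2V^\vee\to V$ of rank~$3$ or~$5$, whereas~$W_S$ has codimension~$2$
in~$\wedge^2V^\vee$. So~$\lambda_2$ is injective.
By Proposition~\ref{prop:three}\ref{it:forms} we can choose a section~$\theta$
with
\begin{equation}\label{eq:theta}
\rH^0(S,\cU(H))=\CC\theta\oplus\lambda_2(\wedge^2V^\vee).
\end{equation}
We define
\begin{equation*}
\iota\colon W_S\to W,\qquad x\mapsto(0,x,\theta(x)).
\end{equation*}
This map is injective, and it takes~$S$ to~$\rM_7$ by~\eqref{eq:spinor}.

\subsection{The spinor model}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:k3}} for~$g=7$]
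\ref{it:transverse}
As before, it suffices to show that~$\rM_7\cap\P(\iota(W_S))$ has dimension at
most~$2$. By Lemma~\ref{lem:det}, $Y\coloneqq\Gr(3,V)\cap\P(W_S)$ is a smooth
fourfold whose Picard group is generated by~$\cO(1)$. The linear map~$\theta$ is
a section of~$V\otimes\cO_Y(1)$; let~$\bar\theta\in\rH^0(Y,\cQ(1))$ be its image.
By~\eqref{eq:spinor}, our linear section is the zero locus of~$\bar\theta$
(compare~\cite[Remark~5.4]{BKM2}).

By Bott's theorem, no twist of~$\cO$, $\cU$ or~$\cQ$ on~$\Gr(3,5)$ has
intermediate cohomology. The Koszul complex of~$Y$ therefore shows that all
sections of~$\cO(1)$, $\cU(1)$ and~$\cQ$ on~$Y$ come from the Grassmannian.
If~$\bar\theta=0$, then~$\theta$ is a section of~$\cU(1)$ on~$Y$, so it lies in
the image of~$\lambda_2$, contrary to~\eqref{eq:theta}.

Suppose that~$\bar\theta\ne0$ vanishes on a divisor. Then~$\bar\theta=hu$ for
nonzero sections~$h$ of~$\cO_Y(k)$ and~$u$ of~$\cQ(1-k)$, where~$k\ge1$.
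The bundle~$\cQ(-1)\cong\cQ^\vee\subset V^\vee\otimes\cO_Y$ has no sections
on~$Y$, since it has none on~$S$. Hence~$k=1$, $h\in W_S^\vee$ and~$u\in V$.
Neither~$h$ nor~$u$ vanishes identically on~$S$, but~$\bar\theta$ does.
This is a contradiction.

\ref{it:universal}
We check~\eqref{eq:normal} for~$Z=\rM_7$. The bundle~$\cN(-H)$ has rank~$5$ and
is the image of the differential of~\eqref{eq:spinor} along~$S$, which is
\begin{equation*}
W\otimes\cO_S\to(V\oplus V^\vee)\otimes\cO_S(H),
\qquad
(a,b,c)\mapsto\big(a\theta(x)-x\wedge b,\ \ x(c,-)+b(\theta(x),-)\big).
\end{equation*}
The first projection maps~$\cN(-H)$ onto the rank~$3$ bundle~$\cU(H)$.
Its kernel contains the image of the summand~$V\otimes\cO_S$, which is a
subbundle isomorphic to~$\cQ$. Comparing ranks, we get an exact sequence
\begin{equation*}
0\to\cQ\to\cN(-H)\to\cU(H)\to0.
\end{equation*}
The summand~$V\subset W$ maps isomorphically onto~$\rH^0(\cQ)$, and~$W/V$ maps
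isomorphically onto~$\rH^0(\cU(H))$ by~\eqref{eq:theta}.
So~$W\to\rH^0(\cN(-H))$ is bijective. Moreover, $\rH^0(\cN(-2H))=0$
because~$\rH^0(\cQ(-H))=\rH^0(\cU)=0$. Now apply Proposition~\ref{prop:lifting}.
\end{proof}

\section{Fano varieties}\label{sec:fano}

\subsection{A prime K3 section}

We use three published results.
\begin{itemize}
\item
If~$X$ is a klt Fano variety of dimension~$n\ge3$ with~$-K_X\equiv(n-2)H$ for a
Cartier divisor~$H$, then~$|H|$ is nonempty and its general member is normal and
klt~\cite[Main Theorem]{Amb}; see also~\cite{Mel}.
\item
If~$H$ is a nef divisor on a smooth K3 surface with~$H^2=2g-2\ge4$, then either
its section ring is generated in degree~$1$, or~$|H|$ maps the surface onto a
curve of degree~$g$ or a surface of degree~$g-1$
in~$\P^g$~\cite[\S\S2--4 and Theorem~6.1]{SD}.
\item
Let~$X\subset\P^N$ be normal. If~$\dim X\ge4$, restriction to a general
hyperplane section is an isomorphism of class groups~\cite[Theorem~1]{RS06}.
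If~$\dim X=3$ and~$\omega_X(1)$ is globally generated, the same holds for a very
general hyperplane section~\cite[Theorem~1]{RS09}.
\end{itemize}

\begin{lemma}\label{lem:k3-section}
Let~$X$ be as in Theorem~\textup{\ref{thm:main}} and
put~$W_X\coloneqq\rH^0(X,\cO_X(H))^\vee$. Then~$H$ is very ample, the
intersection~$S$ of~$n-2$ very general members of~$|H|$ is a prime $K3$ surface
of genus~$g$, and~$X\subset\P(W_X)$ is a linear extension of~$S$.
\end{lemma}

\begin{proof}
The first result gives a chain~$X=X_n\supset\dots\supset X_2=S$ of klt varieties,
where~$X_{i-1}$ is a general member of~$|H|$ on~$X_i$ and~$K_{X_i}=-(i-2)H$.
By Kawamata--Viehweg vanishing, $\rH^1(X_i,\cO(kH))=0$ for~$i\ge3$ and~$k\ge0$,
and~$\rH^2(X_3,\cO(-H))=0$. So~$S$ is a K3 surface with at most du Val
singularities, and its section ring is the quotient of the section ring of~$X$ by
a regular sequence of~$n-2$ general elements of degree~$1$.

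Apply the second result to the minimal resolution of~$S$, and suppose that the
second alternative holds. Let~$Z\subset\P(W_X)$ be the closure of the image
of~$X$. The image of~$S$ is a general linear section of~$Z$, so~$Z$ is a variety
of minimal degree, and this degree is at least~$5$. Hence~$Z$ is a rational
normal scroll, possibly singular~\cite{EH}, and lies on a nonzero
quadric~$x_1x_2-x_3x_4$ with~$x_i\in W_X^\vee$. All members of~$|H|$ are prime
divisors, because~$\Cl(X)=\ZZ\cdot H$. Therefore~$x_3,x_4$ agree with~$x_1,x_2$
up to order and scalars, and the quadric is a product of linear forms.
This is impossible, as~$Z$ is irreducible and nondegenerate.

So the section ring of~$S$, and with it that of~$X$, is generated in degree~$1$.
Terminal varieties are smooth in codimension~$2$, hence~$S$ is smooth by
Bertini's theorem. It is prime by the third result,
since~$\omega_{X_3}(1)\cong\cO_{X_3}$.
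\end{proof}

\subsection{Linear extensions}

The next statement needs no hypothesis on singularities.

\begin{proposition}\label{prop:model}
Let~$X$ be a linear extension of a prime $K3$ surface of
genus~$g\in\{6,7,8,9,10,12\}$ and let~$p$ be as in
Theorem~\textup{\ref{thm:k3}}. Put~$K\coloneqq\Ker p$
and~$Y_0\coloneqq\rM_g\cap\P(\Ima p)$. Then~$Y_0$ is integral, and~$X$
equals~$\Cone_{\P(K)}(Y_0)$ if~$g\ge7$, and the intersection of this cone with a
quadric if~$g=6$.
\end{proposition}

\begin{proof}
The variety~$X\subset\P(W_X)$ has codimension~$g-2$ and degree~$2g-2$, and it
lies in the cone. For~$g\ge7$ the cone has the same codimension and degree, by
Theorem~\ref{thm:k3}\ref{it:transverse}. So~$Y_0$, which has pure dimension, is
irreducible and generically reduced. Being Cohen--Macaulay, it is reduced.
Hence~$X$ is the whole cone.

For~$g=6$ the cone has codimension~$3$ and degree~$5$. The variety~$Y_0$ is smooth
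and arithmetically Cohen--Macaulay, and~$\cO(1)$ generates its Picard group.
So the homogeneous coordinate rings of~$Y_0$ and of the cone are factorial.
The prime divisor~$X$ is therefore cut out by one form, of degree~$10/5=2$.
\end{proof}

\subsection{Singularities and uniqueness}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Lemma~\ref{lem:k3-section} and Proposition~\ref{prop:model} give the stated
descriptions, with~$n_0=\dim Y_0$ and, for~$g\ge7$, with~$X_0=Y_0$.
Since~$\Ima p\supset\iota(W_S)$, we have~$n_0\ge2$ for~$g\ge7$ and~$n_0\ge3$
for~$g=6$. By adjunction~$\omega_{Y_0}\cong\cO(-m)$, where~$m=n_0-2$ for~$g\ge7$
and~$m=n_0-1$ for~$g=6$. Put~$Y\coloneqq\Cone_{\P(K)}(Y_0)$.

\smallskip
\emph{The bounds on~$n_0$.}
Let~$k=\dim K>0$. The blowup of~$Y$ along the vertex is the projective
bundle~$\widetilde Y=\P_{Y_0}\big((K\otimes\cO)\oplus\cO(-1)\big)$, with
exceptional divisor~$E=\P(K)\times Y_0$. The hyperplane class of~$Y_0$ pulls back
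to~$H-E$, so
\begin{equation*}
K_{\widetilde Y}=-(m+k)H+(m-1)E.
\end{equation*}
For~$g\ge7$ the discrepancy of~$E$ over~$X=Y$ is~$n_0-3$, and terminality
gives~$n_0\ge4$. The projection~$X\setminus\P(K)\to X_0$ is a vector bundle,
so~$X_0$ is factorial and terminal. It is Fano because~$m>0$.
(If~$K=0$, then~$X_0=X$ and~$n_0=n\ge3$.)

For~$g=6$, suppose that~$Q$ contains the vertex. The strict transform of~$X$
meets~$E$ and has class~$2H-\nu E$, where~$\nu$ is at least the multiplicity
of~$Q$ along the vertex. Its dualizing sheaf has class~$-(n-2)H+(n_0-2-\nu)E$,
and passing to the normalization subtracts an effective divisor.
The divisors over~$E$ are exceptional over~$X$, since~$\dim\P(K)=n-n_0\le n-3$.
So terminality gives~$n_0\ge3+\nu$, which is the assertion.

\smallskip
\emph{Local complete intersections.}
Away from the vertex, $X$ is a local complete intersection because~$Y_0$ is.
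Near a point of the vertex, $Y$ is the product of an affine space with the affine
cone of~$Y_0$. The variety~$Y_0$ spans~$\P(\Ima p)$, and it is not a complete
intersection there, since~$2g-2<2^{g-2}$ for~$g\ge7$ and~$5<2^3$ for~$g=6$.
So the local rings of~$Y$ along the vertex are not complete intersections.
Neither are their quotients by a nonzerodivisor~\cite[Theorem~2.3.4]{BH}.
Thus~$X$ is a local complete intersection if and only
if~$X\cap\P(K)=\varnothing$. For~$g\ge7$ this means~$n=n_0$. For~$g=6$ it
means~$Q\cap\P(K)=\varnothing$, which implies~$\dim K\le1$. In that case~$p$ lifts
to an embedding~$W_X\hookrightarrow\CC\oplus W$,
so~$Y=\Cone_{\P^0}(\Gr(2,5))\cap\P^{n+4}$ and~$n=n_0-1+\dim K\le6$.

\smallskip
\emph{Uniqueness.}
For~$g=12$ we have~$n=n_0=3$. A description of~$X$ is then an
isomorphism~$X\cong\rM_{12}$, and uniqueness is immediate; see also
Remark~\ref{rem:net}.

Let~$g\le10$ and take two descriptions of~$X$. In each of them the hyperplane
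class has degree~$2g-2$, so it equals~$H$. The embedding is given by the complete
linear system, since~$\rM_g$ is arithmetically Cohen--Macaulay. The descriptions
thus correspond to linear maps~$p_1,p_2\colon W_X\to W$ taking~$X$ to~$\rM_g$.
Their kernels have dimension at most~$n-2$, so we may choose~$S$ in
Lemma~\ref{lem:k3-section} with~$W_S\cap\Ker p_i=0$ for~$i=1,2$.

Then~$p_i$ identifies~$S$ with a complete intersection in~$\rM_g$ of hyperplanes
and, if~$g=6$, one quadric. As the coordinate ring of~$\rM_g$ is
Cohen--Macaulay, these equations form a regular sequence and generate the ideal
of~$S$. So~$p_i$ makes~$\rM_g$ an extension of~$S$.
Theorem~\ref{thm:k3}\ref{it:universal} gives a linear map~$\alpha_i\colon W\to W$
that takes~$\rM_g$ to~$\rM_g$ and satisfies~$\alpha_ip_i|_{W_S}=\iota$.
The cone over~$\rM_g\cap\P(\Ima\alpha_i)$ with vertex~$\P(\Ker\alpha_i)$
contains~$\rM_g$, and has dimension~$n_g$ by
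Theorem~\ref{thm:k3}\ref{it:transverse}. Hence~$\rM_g$ is one of its components,
and is itself a cone with this vertex. Since~$\rM_g$ is smooth and not a linear
space, $\Ker\alpha_i=0$. Thus~$\alpha_i$ induces an automorphism of~$\rM_g$.

Both~$\alpha_1p_1$ and~$\alpha_2p_2$ extend~$\iota$ and take~$X$ to~$\rM_g$.
They coincide by Theorem~\ref{thm:k3}\ref{it:universal},
so~$p_2=\alpha_2^{-1}\alpha_1p_1$. For~$g=6$, the equation of~$Q$ on the cone is
then determined up to a scalar by its divisor~$X$.
\end{proof}

\begin{remark}\label{rem:net}
In genus~$12$ the net~$\Sigma$ is also independent of our choices, up
to~$\GL(V)$. Let~$S'\subset X\subset\Gr(3,V)$ be any prime K3 hyperplane section.
The bundles~$\cE(-1)$ and~$\cQ(-1)$ have no sections on~$S$, hence none on~$X$ by
Lemma~\ref{lem:formal}. So~$V^\vee\to\rH^0(S',\cE)$ and~$V\to\rH^0(S',\cQ)$ are
injective. In particular~$\rH^0(S',\cU)=0$, and~$\cE|_{S'}$ is stable by
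Lemma~\ref{lem:gg}. Two stable bundles~$\cF,\cF'$ with vector~$(3,1,4)$ are
isomorphic, because~$\chi(\cF,\cF')=2$. Therefore our construction, applied
to~$S'$, returns the given embedding~$S'\subset\Gr(3,V)$ and the same net.
\end{remark}

\end{document}
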